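\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\mathrm{w}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\inte}{Int}

\begin{document}

\title[A short proof of the Ahlfors-Khas'minskii duality]{A short proof of the Ahlfors-Khas'minskii duality for non-linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mari and Pessoa showed that, for a large class of fully non-linear subequations on a manifold, a maximum principle at infinity (the Ahlfors property) is dual to the existence of slowly decaying subharmonic exhaustions (Khas'minskii potentials). We give a short proof of their theorem, including its version with a gradient constraint. The potentials are obtained from one Perron envelope and a locally finite maximum. No obstacle problem, boundary barrier, surgery or limit of subsolutions is involved. The construction applies to every subequation and gives locally Lipschitz potentials, and it removes the boundary convexity assumption from the duality.
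\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

This note gives a short proof of the duality principle discovered by L. Mari and L.F. Pessoa in \cite{MP}. We begin with the notions needed to state it. Let $X$ be a Riemannian manifold of dimension $m \ge 1$, not necessarily complete. Write $(x,r,p,A)$ for the points of its $2$-jet bundle $J^2(X)$, so that the jet of a $C^2$ function is $J^2_xu = (x,u(x),\mathrm{d}u(x),\nabla^2u(x))$. By a \emph{subequation} we mean a closed set $F \subset J^2(X)$ such that
\begin{equation}\label{eq_PN}
(x,r,p,A) \in F, \quad c \ge 0, \quad P \ge 0 \qquad \Longrightarrow \qquad (x,r-c,p,A+P) \in F.
\end{equation}
The further topological condition imposed in \cite{HL, MP} will not be needed.

A \emph{test} for $u$ at $x$ is a $C^2$ function $\phi$ with $\phi \ge u$ near $x$ and $\phi(x)=u(x)$. An upper semicontinuous (USC) function $u : U \ra [-\infty,+\infty)$ on an open set is \emph{$F$-subharmonic}, written $u \in F(U)$, if $J^2_x\phi \in F$ for every $x \in U$ and every test $\phi$ for $u$ at $x$. When $D$ is closed, $F(D)$ consists of the USC functions on $D$ that are $F$-subharmonic on $\inte D$. To $F$ we associate its \emph{Dirichlet dual} $\widetilde F$ and an enlargement $H$ of the dual:
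\begin{equation}\label{eq_H}
\widetilde F \doteq \big\{ J \in J^2(X) \ : \ -J \notin \inte F \big\}, \qquad H \doteq \widetilde F \cup \{r \le 0\}.
\end{equation}
The letter $H$ keeps this meaning throughout. The next two definitions are those of \cite{MP}.

\begin{definition}
The dual $\widetilde F$ has the \emph{Ahlfors property} $(A)$ if
$$
\sup_{\partial U} u^+ = \sup_{\overline U} u
$$
whenever $U \subset X$ is open, $\partial U \neq \emptyset$, and $u \in H(\overline U)$ satisfies $0 < \sup_{\overline U} u < +\infty$. It has the \emph{Liouville property} $(L)$ if every bounded $u \in \widetilde F(X)$ with $u \ge 0$ is constant.
\end{definition}

Below, $K$ denotes a non-empty, relatively compact, smooth open set. A \emph{pair} $(K,h)$ is such a set together with a negative function $h \in C(X \backslash K)$ that tends to $-\infty$ as $x$ diverges, that is, whose superlevel sets are compact.

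\begin{definition}
The subequation $F$ has the \emph{Khas'minskii property} $(K)$ if every pair $(K,h)$ admits a \emph{Khas'minskii potential}, namely a function
$$
w \in F(X \backslash K), \qquad h \le w \le 0, \qquad w(x) \ra -\infty \ \text{ as $x$ diverges.}
$$
It has the \emph{weak Khas'minskii property} $(K_\weak)$ if there are $K$ and $C \in (0,+\infty]$ such that\footnote{The conditions $K \neq \emptyset$ and $C>0$ are implicit in \cite{MP}, where both are used in the proof of Theorem 4.3.} every $x_0 \notin \overline K$ and $\eps>0$ admit a function
\begin{equation}\label{eq_weak}
w \in F(X \backslash K), \qquad w \le 0, \qquad w(x_0) \ge -\eps, \qquad \limsup_{x \ra \infty} w(x) \le -C.
\end{equation}
\end{definition}

The use of exhaustions to prove Liouville theorems goes back to R.Z. Khas'minskii \cite{khas}. The hard part of the duality is the opposite one, in which the exhaustion has to be built.
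\begin{itemize}
\item[-] Z. Kuramochi and M. Nakai \cite{kuramochi, nakai} did this for the Laplacian, obtaining harmonic potentials.
\item[-] D. Valtorta \cite{valtorta} treated the $p$-Laplacian, and Mari and Valtorta \cite{MV} a class of quasilinear operators, by stacking solutions of obstacle problems.
\item[-] Mari and Pessoa \cite{MP} carried the method over to subequations; see also their survey \cite{MP_overview}.
\end{itemize}

We state their result in a slightly more general form. Jet-equivalence and strict approximation are recalled in Section \ref{sec_prelim}.

\begin{theorem}[AK-duality]\label{teo_main}
Let $F = F_1 \cap \dots \cap F_k$, where each $F_i \subset J^2(X)$ is locally jet-equivalent to a universal subequation via locally Lipschitz bundle maps. Suppose that $F$ has the bounded, strict approximation property and satisfies one of the following:
\begin{itemize}
\item[$(\HH 1)$] the jets of negative constants lie in $\inte F$;
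\item[$(M)$] every bounded, non-negative $u \in H(X)$ that attains its supremum is constant.
\end{itemize}
Then
$$
F \text{ has } (K) \quad \Longleftrightarrow \quad F \text{ has } (K_\weak) \quad \Longleftrightarrow \quad \widetilde F \text{ has } (A).
$$
These properties imply $(L)$ for $\widetilde F$, and are equivalent to it if $0 \in \widetilde F(X)$.
\end{theorem}

For $k=1$, the case $(\HH 1)$ gives \cite[Thm. 4.3]{MP}. The case $(M)$ gives the variant \cite[Thm. 4.4]{MP}, which assumes a strong maximum principle for $H$ on every manifold. The version with a gradient constraint, \cite[Thm. 4.10]{MP}, follows by taking $k=2$; see Subsection \ref{sec_eikonal}. All three results in \cite{MP} further assume that some Euclidean ball has convex boundary with respect to the model subequation, a condition called $(\HH 2)$ there. We can omit it because the hard implication holds with no assumption on $F$.

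\begin{theorem}\label{teo_AK}
Let $F \subset J^2(X)$ be any subequation. If $\widetilde F$ has the Ahlfors property, then every pair $(K,h)$ admits a locally Lipschitz Khas'minskii potential.
\end{theorem}

In \cite{MP}, the potential is the limit of a sequence, each term of which is a double limit of solutions of obstacle problems. These problems require barriers. To create them, $X$ is replaced by a connected sum and $F$ is extended to the new manifold; a gradient constraint, if present, must also be relaxed at each stage.

Here no boundary value problem is solved. We consider all locally Lipschitz functions $X \ra [-2,0]$ that equal $-2$ near infinity and are $F$-subharmonic outside $\overline K$, and we take their supremum $S$. Since no differential inequality is imposed in $K$, we have $S=0$ there. On the other hand, the proof that a Perron envelope is a supersolution works at every point, including those of $\partial K$, so $-S$ is $H$-subharmonic on \emph{all} of $X$. The Ahlfors property then forces $S \equiv 0$. Hence there are competitors close to $0$ on any given compact set, and their translates fit together into a potential.

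The tools are known ones. The bump argument is H. Ishii's \cite{ishii}, and its use with continuous competitors, whose envelope needs no regularization, appears in work of E. Bayraktar and M. S\^irbu \cite[Thm. 3.1]{BS}. Perron families of functions that are trivial near infinity are classical on Riemann surfaces \cite{ahlfors}, and patching by maxima is familiar from Richberg's technique \cite{HLP}. From \cite{MV, MP} we keep the ideas of using the maximum principle at infinity to flatten auxiliary solutions, and of descending one unit at a time. Our contribution is the choice of the Perron family and the direct assembly of the potential from its members. For $(K_\weak) \Rightarrow (A)$ we follow the comparison argument of \cite{MP}, with the comparison theory reduced to one lemma. The only result quoted without proof is the theorem on sums \cite{CIL}.

\section{Preliminaries}\label{sec_prelim}

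\subsection{Elementary properties of subharmonics}

Translation by a continuous section $(-c,0,P)$, with $c \ge 0$ and $P \ge 0$, is a homeomorphism of $J^2(X)$ that maps $F$ into itself. Hence $\inte F$ satisfies \eqref{eq_PN}, and it follows that $\widetilde F$ and $H$ are subequations. By \eqref{eq_H},
\begin{equation}\label{eq_notH}
-J \notin H \qquad \Longleftrightarrow \qquad J \in (\inte F) \cap \{r<0\}.
\end{equation}
Subharmonicity is a local property. By \eqref{eq_PN}, a $C^2$ function whose jets lie in $F$ is $F$-subharmonic, and $u \in F(U)$ implies $u-c \in F(U)$ for constants $c \ge 0$. If $u,v \in F(U)$ then $\max\{u,v\} \in F(U)$, because a test for the maximum is a test for $u$ or for $v$.

In particular, suppose that $\partial U \ne \emptyset$, $u \in H(\overline U)$ and $c > \sup_{\partial U} u^+$. Then
\begin{equation}\label{eq_cut}
u_c \doteq \begin{cases} \max\{u-c,0\} & \text{on } U, \\ 0 & \text{on } X \backslash U \end{cases} \qquad \text{belongs to } H(X),
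\end{equation}
since $0 \in H(X)$ and, by upper semicontinuity, $u_c$ vanishes near $\partial U$.

\subsection{Jet-equivalence}

In a chart, write jets as $(x,J)$ with
$$
J = (\phi, D\phi, D^2\phi) \in \mathbf{J^2} \doteq \R \times \R^m \times \Sym^2(\R^m).
$$
A subequation $F$ is \emph{locally jet-equivalent to a universal subequation via locally Lipschitz bundle maps} if each point has a chart in which
\begin{equation}\label{eq_jet}
(x,J) \in F \ \Longleftrightarrow \ \Psi_x J \in \mathbf{F}, \qquad \Psi_x(r,p,A) = \big(r, \ g_xp, \ \sigma_x A \sigma_x^t + L_xp\big).
\end{equation}
Here the \emph{model} $\mathbf{F} \subset \mathbf{J^2}$ is a closed set with the monotonicity \eqref{eq_PN}. The invertible matrices $g_x,\sigma_x$ and the linear maps $L_x : \R^m \ra \Sym^2(\R^m)$ are locally Lipschitz in $x$.

Maps of this form make up a group, which contains the maps induced by a change of coordinates and by passing from the Riemannian to the coordinate Hessian. Thus any chart around the point can be used, after shrinking it. The map $(x,J) \mapsto (x,\Psi_xJ)$ is a homeomorphism, so
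\begin{equation}\label{eq_int}
(x,J) \in \inte F \quad \Longleftrightarrow \quad \Psi_xJ \in \inte \mathbf{F}.
\end{equation}
It also fixes the jets of constants. Therefore it makes no difference whether $(\HH 1)$ and $0 \in \widetilde F(X)$ are required of $F$ or, as in \cite{MP}, of its model.

\subsection{Comparison}

For $c>0$, let $F^c$ be the closed set of jets $J$ such that the closed ball of radius $c$ about $J$, within its fiber, lies in $F$. A USC function is \emph{strictly $F$-subharmonic} if each point has a neighborhood on which the jets of all its tests lie in $F^c$, for some $c>0$. This notion does not depend on the continuous fiber norm used, and $(\HH 1)$ says that negative constants are strictly $F$-subharmonic. We say that $F$ has the \emph{bounded, strict approximation property} if, for every compact $D \subset X$, each bounded function in $F(D)$ is a uniform limit of USC functions on $D$ that are strictly $F$-subharmonic on $\inte D$.

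We use the theorem on sums in the following form.

\begin{theorem}[{\cite[Lemma 3.1 and Thm. 3.2]{CIL}}]\label{teo_sums}
Let $z,u$ be bounded USC functions on a closed ball of $\R^m$ centered at $0$, and suppose that $0$ is the only maximum point of $z+u$. For large $\alpha$ there are interior points $x_\alpha,y_\alpha$ and symmetric matrices $A_\alpha,B_\alpha$ such that, with $p_\alpha \doteq \alpha(x_\alpha-y_\alpha)$,
\begin{itemize}
\item[(i)] $z(x_\alpha)+u(y_\alpha) \ge z(0)+u(0)$, while $x_\alpha,y_\alpha \ra 0$ and $\alpha|x_\alpha-y_\alpha|^2 \ra 0$ as $\alpha \ra +\infty$;
\item[(ii)] $(x_\alpha,z(x_\alpha),p_\alpha,A_\alpha)$ is a limit of jets of tests for $z$, and $(y_\alpha,u(y_\alpha),-p_\alpha,B_\alpha)$ is a limit of jets of tests for $u$;
\item[(iii)] $\langle A_\alpha a,a\rangle + \langle B_\alpha b,b \rangle \le 3\alpha|a-b|^2$ for all $a,b \in \R^m$.
\end{itemize}
\end{theorem}

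The next lemma is needed only for $(K_\weak) \Rightarrow (A)$. Its proof is the computation of F.R. Harvey and H.B. Lawson \cite[Thm. 10.1]{HL}, applied to all the $F_i$ at once.

\begin{lemma}\label{lem_comp}
Let $F = F_1 \cap \dots \cap F_k$, with each $F_i$ locally of the form \eqref{eq_jet}. Let $z,u$ be bounded functions near a point $\bar x$, with $z$ strictly $F$-subharmonic and $u$ $H$-subharmonic. If $z+u$ has a non-negative local maximum at $\bar x$, then $u(\bar x) \le 0$.
\end{lemma}

\begin{proof}
Suppose that $u(\bar x)>0$, and take coordinates centered at $\bar x$. Replace $z$ by $z-|x|^4$. On a small closed ball, $0$ is now the only maximum point of $z+u$, and the jets of tests for $z$ still lie in some $F^c$. Apply Theorem \ref{teo_sums} and drop the index $\alpha$. Since $F^c$ and $H$ are closed, the jets $J \doteq (z(x),p,A)$ and $J' \doteq (u(y),-p,B)$ satisfy
$$
(x,J) \in F^c, \qquad (y,J') \in H.
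$$
By (i), $s \doteq z(x)+u(y) \ge 0$. By (i) and the upper semicontinuity of $z$, we also have $\liminf_\alpha u(y) \ge u(0) > 0$.

Fix $i$, and let $\Psi,\mathbf{F}$ describe $F_i$ as in \eqref{eq_jet}. Taking $a = \sigma_x^te$ and $b = \sigma_y^te$ in (iii), for $e \in \R^m$, gives
$$
P \doteq \tau I - \sigma_xA\sigma_x^t - \sigma_yB\sigma_y^t \ge 0, \qquad \text{where } \ \tau \doteq 3\alpha\|\sigma_x-\sigma_y\|^2.
$$
With this notation,
$$
\Psi_y(-J') = \Psi_xJ + R + (-s,0,P), \qquad R \doteq \big(0, \ (g_y-g_x)p, \ (L_y-L_x)p - \tau I\big).
$$
The Lipschitz bounds give $R = O(\alpha|x-y|^2) \ra 0$. As $\Psi_x^{-1}$ is bounded near $0$, the set $\mathbf{F}$ contains a ball about $\Psi_xJ$ whose radius does not depend on $\alpha$. Thus $\Psi_xJ+R \in \inte\mathbf{F}$ for large $\alpha$, and by monotonicity $\Psi_y(-J') \in \inte\mathbf{F}$.

By \eqref{eq_int}, for large $\alpha$ the jet $(y,-J')$ lies in each $\inte F_i$, hence in $\inte F$. Since $-u(y)<0$, \eqref{eq_notH} gives $(y,J') \notin H$, a contradiction.
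\end{proof}

\section{The Perron envelope}\label{sec_perron}

Let $F$ be any subequation for which the constant $-2$ is $F$-subharmonic, and fix $K$. Let $\PP$ be the family of locally Lipschitz functions $v : X \ra [-2,0]$ such that
$$
v \in F(X \backslash \overline K), \qquad v = -2 \ \text{ outside a compact set.}
$$
It contains $-2$ and is closed under finite maxima. Its envelope
$$
S(x) \doteq \sup\big\{ v(x) \ : \ v \in \PP \big\}
$$
is lower semicontinuous and takes values in $[-2,0]$. For $D$ compact and $\psi \in C(D)$,
\begin{equation}\label{eq_dini}
\psi < S \ \text{ on } D \qquad \Longrightarrow \qquad \psi < v \ \text{ on $D$, for some } v \in \PP.
\end{equation}
Indeed, finitely many of the relatively open sets $\{v>\psi\}$ cover $D$, and we take the maximum of the corresponding functions.

\begin{proposition}\label{prop_perron}
The envelope satisfies $S=0$ on $K$ and $-S \in H(X)$.
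\end{proposition}

\begin{proof}
If $\chi \in C^\infty_c(K)$ and $0 \le \chi \le 1$, then $2\chi-2 \in \PP$. This gives the first claim.

Suppose that the second fails. By \eqref{eq_notH}, there are $x_0 \in X$ and a $C^2$ function $\phi$ with
$$
\phi \le S \ \text{ near } x_0, \qquad \phi(x_0) = S(x_0) < 0, \qquad J^2_{x_0}\phi \in \inte F.
$$
In coordinates centered at $x_0$, set
$$
B \doteq \{|x|<\delta\}, \qquad \psi \doteq \phi + \frac{\delta^4}{2} - |x|^4.
$$
As $\delta \ra 0$, the jets of $\psi$ on $\overline B$ tend uniformly to $J^2_{x_0}\phi$. Hence, for small $\delta$,
$$
\psi \in F(B), \qquad \psi<0 \ \text{ on } \overline B, \qquad \psi<S \ \text{ on } \partial B, \qquad \psi(x_0)>S(x_0).
$$
By \eqref{eq_dini} there is $v \in \PP$ with $v>\psi$ on $\partial B$. Define $v' \doteq \max\{v,\psi\}$ on $B$ and $v' \doteq v$ elsewhere. Since $v'=v$ near $\partial B$, the function $v'$ is locally Lipschitz on $X$ and $F$-subharmonic on $X \backslash \overline K$. It takes values in $[-2,0]$ and equals $-2$ outside a compact set. So $v' \in \PP$, which contradicts $v'(x_0)>S(x_0)$.
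\end{proof}

\section{Ahlfors, Liouville and Khas'minskii properties}\label{sec_main}

We first relate $(A)$, $(M)$ and $(\HH 1)$; compare \cite[Lemma 4.1 and Prop. 4.2]{MP}.

\begin{lemma}\label{lem_A}
Let $F$ be any subequation.
\begin{itemize}
\item[(1)] $(A)$ holds if and only if every bounded, non-negative $u \in H(X)$ is constant.
\item[(2)] Each of $(A)$ and $(\HH 1)$ implies $(M)$.
\item[(3)] If $(M)$ holds, negative constants are $F$-subharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $u \in H(X)$ be bounded, non-negative and non-constant. Choose a closed coordinate ball $\overline B$ in the open set $\{u<\sup_X u\}$. Then $\max_{\overline B}u < \sup_X u$, so $(A)$ fails on $U = X \backslash \overline B$. Conversely, if $(A)$ fails for $U$ and $u$, pick $c$ with $\sup_{\partial U}u^+ < c < \sup_{\overline U}u$. The function $u_c \in H(X)$ in \eqref{eq_cut} is bounded, non-negative and non-constant.

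(2) For $(A)$, use (1). If $u \in H(X)$ attains a positive maximum $c$, the constant $c$ is a test at the maximum point. Under $(\HH 1)$ this contradicts \eqref{eq_notH}. So a non-negative $u \in H(X)$ that attains its supremum is zero.

(3) Suppose that $(x_0,-b,0,0) \notin F$ for some $b>0$, and put $u \doteq b-|x|^4$ in coordinates centered at $x_0$. As $F$ is closed, $-J^2_xu \notin F$ on a small closed ball $\overline B$ about $x_0$, so $u \in H(\overline B)$. For $\sup_{\partial B}u^+<c<b$, the function $u_c$ in \eqref{eq_cut} violates $(M)$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{teo_AK}]
Fix a pair $(K,h)$. Since $h$ is negative and has compact superlevel sets, there is $\eps \in (0,1)$ with $h \le -\eps$.

\smallskip
\noindent\textbf{Step 1: the envelope vanishes.}
By (2) and (3) of Lemma \ref{lem_A}, $-2 \in F(X)$, so Section \ref{sec_perron} applies. By Proposition \ref{prop_perron}, $-S$ is a bounded, non-negative function in $H(X)$ that vanishes on $K$. By (1) of Lemma \ref{lem_A}, $S \equiv 0$.

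\smallskip
\noindent\textbf{Step 2: choosing the competitors.}
The compact sets $Z_n \doteq \overline K \cup \{h \ge -n-2\}$, $n \ge 0$, cover $X$. Take a relatively compact open set $\Omega_0 \supset Z_0$. Given $\Omega_n$, use Step 1 and \eqref{eq_dini} to choose $v_n \in \PP$, and then a relatively compact open set $\Omega_{n+1} \supset \overline\Omega_n \cup Z_{n+1}$, so that
\begin{equation}\label{eq_vn}
v_n > -\eps \ \text{ on } \overline\Omega_n, \qquad v_n = -2 \ \text{ on } X \backslash \Omega_{n+1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: gluing.}
The functions
$$
w_n \doteq \max\big\{ v_n-n, \ v_{n+1}-(n+1) \big\}
$$
are locally Lipschitz, lie in $F(X \backslash \overline K)$, and satisfy $-n-2 \le w_n \le -n$. Define
$$
w \doteq w_0 \ \text{ on } \Omega_1, \qquad w \doteq w_n \ \text{ on } \Omega_{n+1} \backslash \Omega_n \quad (n \ge 1).
$$
For $n \ge 1$, \eqref{eq_vn} gives
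$$
v_{n+1}-(n+1) \ \le \ -n-1 \ = \ v_{n-1}-(n-1) \ < \ v_n-n \qquad \text{on } \partial\Omega_n.
$$
By continuity, $w_{n-1} = v_n-n = w_n$ near $\partial\Omega_n$. Thus every point of $X$ has a neighborhood on which $w$ coincides with a single $w_n$. Consequently $w$ is locally Lipschitz and $w \in F(X \backslash K)$.

We have $w \le 0$ on $X$ and $w \le -n$ outside $\Omega_n$, so $w(x) \ra -\infty$ as $x$ diverges. Finally, $h \le -\eps < v_0 \le w$ on $\Omega_0 \backslash K$, while $h < -n-2 \le w$ on $\Omega_{n+1} \backslash \Omega_n$ for each $n \ge 0$, because $Z_n \subset \Omega_n$. Hence $w$ is a Khas'minskii potential for $(K,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
By Lemma \ref{lem_A}, under either assumption $(M)$ holds and negative constants are $F$-subharmonic.

\smallskip
\noindent $(K) \Rightarrow (K_\weak)$. Fix any pair $(K,h)$. Given $x_0$ and $\eps$, a potential for $(K,\delta h)$ with $\delta>0$ small satisfies \eqref{eq_weak} with $C=+\infty$.

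\smallskip
\noindent $(K_\weak) \Rightarrow (A)$. Let $K,C$ be as in $(K_\weak)$. If $(A)$ fails, Lemma \ref{lem_A} provides a bounded, non-negative, non-constant $u \in H(X)$. By $(M)$, its supremum $\mu$ is not attained, so $\max_{\overline K}u<\mu$. Choose $\eps$ and $x_0$ with
$$
0 < 4\eps < \min\Big\{ C, \ \mu - \max_{\overline K}u \Big\}, \qquad u(x_0) > \mu-\eps.
$$
Then $\mu>4\eps$ and $x_0 \notin \overline K$. Take $w$ as in \eqref{eq_weak}. The bounded function $\bar w \doteq \max\{w,-4\eps\}$ lies in $F(X \backslash K)$, and equals $-4\eps$ outside some relatively compact open set $\Omega \supset \overline K \cup \{x_0\}$.

On the compact set $D \doteq \overline\Omega \backslash K$, strict approximation gives a USC function $z$, strictly $F$-subharmonic on $\inte D$, with $|z-\bar w| \le \eps$. Therefore
$$
z+u \le \mu-3\eps \ \text{ on } \partial K \cup \partial\Omega, \qquad (z+u)(x_0) > \mu-3\eps.
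$$
So $z+u$ attains its maximum over $D$ at an interior point $\bar x$, where
$$
(z+u)(\bar x) > \mu-3\eps > \eps \ge z(\bar x).
$$
The maximum is positive and $u(\bar x)>0$, contradicting Lemma \ref{lem_comp}.

\smallskip
\noindent $(A) \Rightarrow (K)$. This is Theorem \ref{teo_AK}.

\smallskip
\noindent $(A) \Rightarrow (L)$. This follows from (1) of Lemma \ref{lem_A}, since $\widetilde F \subset H$.

\smallskip
\noindent $(L) \Rightarrow (A)$, when $0 \in \widetilde F(X)$. Let $u \in H(X)$ be bounded and non-negative, and let $\phi$ be a test for $u$ at $x$. If $u(x)>0$, then $J^2_x\phi \in \widetilde F$ by \eqref{eq_H}. If $u(x)=0$, then $\phi$ is also a test for $0$, and again $J^2_x\phi \in \widetilde F$. Thus $u \in \widetilde F(X)$, so $u$ is constant, and (1) of Lemma \ref{lem_A} gives $(A)$.
\end{proof}

\begin{remark}
Under $(\HH 1)$, positive constants are not $H$-subharmonic. Step 1 then gives $S \equiv 0$ even for $K=\emptyset$, and the resulting potential is $F$-subharmonic on the whole of $X$.
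\end{remark}

\subsection{Coupling with the eikonal}\label{sec_eikonal}

Let $\xi \in C(\R)$ be non-increasing and positive on $(-\infty,0)$; this covers both conditions $(\xi 0)$ and $(\xi 1)$ of \cite{MP}. Set
$$
E_\xi \doteq \overline{\big\{ |p|<\xi(r) \big\}}.
$$
In any chart, $E_\xi$ has the form \eqref{eq_jet}, with its Euclidean counterpart as model: take $\sigma_x=I$, $L_x=0$, and let $g_x$ be the positive square root of the inverse of the metric matrix. The jets of negative constants lie in $\inte E_\xi$.

Now let $F$ be locally of the form \eqref{eq_jet} and satisfy $(\HH 1)$, and suppose that $F \cap E_\xi$ has the bounded, strict approximation property. Since $\inte(F \cap E_\xi) = \inte F \cap \inte E_\xi$, the intersection satisfies $(\HH 1)$ and its dual is $\widetilde F \cup \widetilde{E_\xi}$. Theorem \ref{teo_main} with $k=2$ gives
$$
F \cap E_\xi \text{ has } (K) \quad \Longleftrightarrow \quad F \cap E_\xi \text{ has } (K_\weak) \quad \Longleftrightarrow \quad \widetilde F \cup \widetilde{E_\xi} \text{ has } (A).
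$$
These properties imply $(L)$ for $\widetilde F \cup \widetilde{E_\xi}$. They are equivalent to it if $0 \in \widetilde F(X)$, because $0$ is then subharmonic for the union as well. This is \cite[Thm. 4.10]{MP}.

\end{document}
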